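\documentclass[twocolumn,aps,pra]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}
\title{The optimal Rent's rule for fault-tolerant quantum computing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A large quantum processor has to share its control lines among many qubits, but a shared line that fails damages all of these qubits at once. Here we let every terminal, including those that deliver the clock, fail with probability $\epsilon$ per cycle, and determine how many terminals are needed. To apply an arbitrary layer of gates to $N$ logical qubits every $s$ cycles, for $\tau$ cycles and with total error $\delta$, it is necessary and sufficient to have $\Theta[1+\log(\tau/\delta)/\log(1/\epsilon)+N\log N/s]$ terminals. This holds below a constant noise threshold whenever $s$ exceeds a polylogarithm. The bound is met with constant qubit overhead and without any noiseless component on the chip. When $s$ exceeds $\sqrt N$ by a polylogarithmic factor, it is also met, at polylogarithmic overhead, by a planar nearest-neighbor chip with a bounded number of wiring layers. All three quantum Rent exponents can therefore be zero, and the largest attainable quantum volume is exponential in the number of terminals.
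\end{abstract}

\maketitle

\section{The price of sharing}

Quantum error correction allows long computations on noisy hardware \cite{ABO,AGP}, provided that a very large number of qubits can be driven at once. For classical circuits, the corresponding wiring problem is summarized by Rent's rule $T\propto g^p$, which relates the number of terminals $T$ to the number of components $g$ \cite{landman}. Franke, Clarke, Vandersypen and Veldhorst \cite{franke} carried this rule over to qubits. They introduced exponents $p_g\ge p_{IO}\ge p_{RT}$ for the gate lines, the chip terminals and the wires to room temperature, and observed that crossbar arrays \cite{li,helsen} lower $p_g$ from $1$ to about $1/2$. They left two costs of sharing unquantified: the slowdown and the correlated errors. The second can be fatal. In the usual layout of the surface code, one row of qubits supports a logical operator, so one failure of a row line can cause a logical error however large the code is.

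Much is known when the shared lines do not fail as a whole. Global control is universal \cite{lloyd} and compatible with error correction \cite{kay,fitzsimons,menta}, and the slowdown due to multiplexing has been estimated \cite{richter}. A two-dimensional cellular automaton can run a stored program fault-tolerantly \cite{dunnweber}. The closest work to ours is that of Pattison, Haah and Preskill \cite{PHP}. They prove a threshold for a planar clocked processor that is programmed through a constant number of wires and has polylogarithmic qubit overhead. With noiseless classical broadcast wires, it executes a layer on $N$ qubits in time $N$ times a polylogarithm. They also remark on constant-rate memories and on faster operation with more control. Their theorems assume a noiseless global clock. A separate line of work achieves constant qubit overhead \cite{got14,FGL,NP,hanliu}, recently even against a constant fraction of adversarial faults \cite{gay}, but it addresses qubits individually and uses noiseless classical processing.

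In this paper every line that drives or reads a qubit is counted, and every such line can fail. We find the minimum number of terminals up to a constant factor, as a function of speed, run time and failure rate. The main new tool is a random wiring that makes the failure of shared lines look like local noise to the error correction. A hierarchical version of this wiring fits into a bounded number of metal layers.

\section{Rent's rule with faulty terminals}

A \emph{chip} consists of $g$ qubits and a fixed set of \emph{devices}. A device performs one of the operations reset, $X$, $H$, $Z^{1/4}$, CNOT, SWAP or measurement on fixed qubits, and is attached to one of $T$ terminals. Time is divided into cycles of three phases, and each terminal belongs to one phase. Devices of the same phase act on disjoint qubits, and every qubit belongs to at least one device. A control terminal carries one bit per cycle, which decides whether all its devices fire. A readout terminal returns the outcome of one measurement device. Outside the chip there is a reliable classical controller. Since the chip has no demultiplexers, $T$ counts the lines at all three levels of Ref.~\cite{franke}.

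A \emph{local fault} hits one qubit or device in one cycle. A \emph{terminal fault} hits all devices on one terminal in one cycle. Throughout that cycle, the qubits that are hit can be manipulated jointly by an adversary with a quantum memory. The set of faults is random, and we assume only that
\begin{equation}
\Pr[\text{all faults in }S\text{ occur}]\le\epsilon^{a}\lambda^{a'}
\label{eq:noise}
\end{equation}
for every set $S$ of $a$ terminal faults and $a'$ local faults.

A \emph{layer} is any set of disjoint gates $H$, $Z^{1/4}$, CNOT and SWAP on $N\ge2$ logical qubits, with no restriction on the pairs. We ask for $D\ge2$ layers at $s$ cycles each, so that the run time is $\tau=Ds$. The chip comes with an encoding map and with decoding maps $\mathcal D_1,\dots,\mathcal D_D$ that do not depend on the circuit. It \emph{runs with error $\delta$} if, for every circuit, the controller can ensure the following. For every input, possibly entangled with a reference, and all noise obeying (\ref{eq:noise}), applying $\mathcal D_j$ after $js$ cycles gives the result of the first $j$ layers to within trace distance $\delta$.

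We take $\delta\le1/16$ and logarithms to base two, and define $L=\log(N\tau/\delta)$ and
\begin{equation}
T_*=1+\frac{\log(\tau/\delta)}{\log(1/\epsilon)}+\frac{N\log N}{s}.
\label{eq:rule}
\end{equation}
The middle term is zero for $\epsilon=0$. A chip is \emph{planar} if it lies on a square lattice with a bounded number of qubits per site, its devices act on single or neighboring sites, and its terminals are led in from the boundary with a bounded number of wires along each lattice edge.

\begin{theorem}\label{th:lower}
Every chip that runs with error $\delta$ has
\begin{equation}
T\ge\frac{\log(\tau/4\delta)}{\log(1/\epsilon)}
\quad\text{and}\quad
T\ge\frac{\log N!-2}{4s}.
\label{eq:lower}
\end{equation}
In particular, $T=\Omega(T_*)$.
\end{theorem}

\begin{theorem}\label{th:upper}
There are constants $\epsilon_0>0$ and $C$ with the following property. Let $\epsilon,\lambda\le\epsilon_0$ and $T\ge CT_*$.

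(a) If $s\ge L^C$, some chip with $T$ terminals and $g\le CN+L^C$ qubits runs with error $\delta$.

(b) If $s\ge\sqrt N L^C$, some planar chip with $T$ terminals and area at most $NL^C$ runs with error $\delta$.

Within the same error, both chips can also prepare the logical state $|0\cdots0\rangle$ from an arbitrary physical state in $s$ cycles, and measure all logical qubits in $NL^C$ cycles.
\end{theorem}

Thus Eq.~(\ref{eq:rule}) takes the place of Rent's rule. Its middle term is the cost of reliability, and its last term is the cost of delivering the program. We prove Theorem~\ref{th:lower} now and Theorem~\ref{th:upper} in the next section.

\begin{proof}[Proof of Theorem~\ref{th:lower}]
Let the input be maximally entangled with the reference. For the first bound, let the terminals fail independently with probability $\epsilon$, and let a fault reset the qubits it hits at the end of the cycle. If all $T$ terminals fail in the same cycle, only classical correlations with the reference survive, and the final fidelity is at most $1/2$. This event therefore has probability at most $2\delta$. Hence
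\[
e^{-\tau\epsilon^T}\ge(1-\epsilon^T)^\tau\ge1-2\delta\ge e^{-4\delta},
\]
which is the first bound.

For the second bound we switch off the noise. Every permutation is a product of two involutions, and so of two layers of swaps. Choose the circuit so that after $2j$ layers the qubits have undergone the permutation $\pi_j$, where $\pi_1,\pi_2,\dots$ are independent and uniform. Let $Y$ list all bits that cross the terminals, so that its entropy is at most $T\tau$. The part of $Y$ up to cycle $2js$ determines the decoded state $\rho$ at that time, whatever the circuit is.

The target states $|\pi\rangle$ have pairwise overlaps at most $1/2$. Therefore $\langle\pi|\rho|\pi\rangle+\langle\pi'|\rho|\pi'\rangle\le3/2$ for $\pi\ne\pi'$, and at most one permutation has fidelity above $3/4$. By Markov's inequality, $\pi_j$ is this permutation with probability at least $1-4\delta\ge3/4$. Independence and Fano's inequality now give
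\[
TDs\ge\sum_jI(\pi_j;Y)\ge\lfloor D/2\rfloor\left(\tfrac34\log N!-1\right).
\]
The bound follows because $\lfloor D/2\rfloor\ge D/3$.
\end{proof}

\section{Optimal extensibility}

\subsection{Quantum volume}

In Ref.~\cite{franke}, a resource $R$ has extensibility $X_R$ if it grows as $V_Q^{1/X_R}$, where $V_Q=\min(N,D)^2$ is the quantum volume. Since $g\ge N$, direct control gives $X_T\le2$ for the terminals, and a crossbar gives $X_T\le4$.

Set $D=N$ and fix $\delta$ and $0<\epsilon\le\epsilon_0$. By Theorem~\ref{th:upper}, $T=O(\log V_Q)$ terminals suffice. Hence
\[
p_g=p_{IO}=p_{RT}=0,\qquad X_T=\infty,
\]
while the chip of part (a) keeps the best possible value $X_g=2$ for the qubits. Conversely, the first bound in (\ref{eq:lower}) gives $N\le\tau\le\epsilon^{-T}$. For $T$ above a constant, the largest attainable volume therefore obeys
\begin{equation}
\log V_{Q,\max}=\Theta\big(T\log(1/\epsilon)\big).
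\end{equation}

Additional terminals buy speed. For $T\sim N^p$ with $0<p<1$, the shortest run time satisfies $T\tau=\Theta(V_Q\log V_Q)$. Up to logarithms, the optimal trade-off is thus
\begin{equation}
\frac1{X_T}+\frac1{X_\tau}=1 .
\end{equation}
Planar chips attain it for every $p<1/2$.

\subsection{The processor}

We prove Theorem~\ref{th:upper}(a) from the bottom of the stack upward. The constant $\epsilon_0$ is chosen small enough for the finitely many estimates below, and $C$ is chosen last. Preparation and readout included, the chip has to work for at most $\tau'=2N\tau$ cycles.

\subsubsection{Quantum chip: Pipelines and clock terminals}

Following Refs.~\cite{patomaki,PHP}, we unroll circuits in space. Take a layered circuit, and count idle steps as locations. For each location and each of its wires, provide a register qubit and a buffer qubit. In phase one, the gate of the location acts on its registers. In phase two, each register is swapped with its buffer. In phase three, each buffer is swapped with the next register on its wire.

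The data then advance by one layer per cycle. The other contents of these qubits move backward and never interact with the data. A new \emph{pass} through the circuit starts in every cycle, and a pass visits each piece of hardware only once.

Some $X$ gates, at most one per terminal in each layer of a circuit, will be attached to data terminals. One measurement will be attached to a readout terminal. All other devices fire in every cycle, and we call them \emph{clock devices}. We provide $m$ clock terminals per phase, all carrying the same signal. Each clock device is attached to an independent, uniformly random terminal of its phase. This choice is made once, at fabrication.

Put $\alpha=e\sqrt{\epsilon_0}$. A set of faults is \emph{calm} if it contains at most $\alpha m$ clock terminals for each phase and cycle. With $j=\lfloor\alpha m\rfloor+1$, Eq.~(\ref{eq:noise}) gives
\begin{equation}
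\Pr[\text{noise not calm}]\le3\tau'\binom mj\epsilon^j\le3\tau'\epsilon^{\alpha m/2}.
\label{eq:calm}
\end{equation}
Let $m$ be the least positive integer for which the right side is at most $\delta/2$. Then $m=O(T_*)$, because $\log N\le2\log s+N\log N/s$. For large $C$ this leaves $w=T-3m-1\ge T/2$ data terminals.

We describe failures by weight enumerators \cite{NP,HNP}. For a family $\cF$ of sets of locations, let $W_\cF(x)=\sum_{F\in\cF}x^{|F|}$. We say that $\cF$ \emph{occurs} in a pass if all locations of some $F\in\cF$ are faulty in that pass. The next lemma is related in spirit to interleaving against burst errors, and to Bracha's random committees in distributed computing \cite{bracha}.

\begin{lemma}\label{lem:wiring}
For every $\cF$ there is a number $\Phi_\cF$, depending on the wiring but not on the pass or on the distribution obeying (\ref{eq:noise}), such that
\[
\Pr[\text{noise calm and $\cF$ occurs in the pass}]\le\Phi_\cF .
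\]
Its average over wirings is at most $W_\cF(x)$, where $x=b(\epsilon_0+2\alpha)^{1/b}$ and $b$ is an absolute constant.
\end{lemma}

\begin{proof}
While a pass is at a location, its data occupy at most six qubits: the registers, the buffers and the following registers. The location is faulty only if one of these is hit in that cycle. A \emph{cause} of this is (i) a local fault, (ii) a fault of a data or readout terminal, or (iii) a fault of whichever terminal drives a specified clock device. Two causes \emph{clash} if they are equal, or if both are of type (iii) with the same device. For a suitable constant $b$, each location has at most $b$ possible causes, and each cause clashes with causes of at most $b$ locations of the pass.

For $F\in\cF$, pick one cause per location, which can be done in at most $b^{|F|}$ ways. By a fixed greedy rule, keep at least $|F|/b$ of them with no clashes. Given the wiring, the kept causes name a set $S$ of faults. Let its weight be the right side of (\ref{eq:noise}) if $S$ is calm, and zero otherwise. Define $\Phi_\cF$ as the sum of these weights over all $F$ and all choices. Subsets of calm sets are calm, so the first claim is a union bound.

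To average one weight, add the kept causes one at a time. A cause of type (i) or (ii) adds a new fault and multiplies the weight by at most $\epsilon_0$. A cause of type (iii) involves a device whose terminal has not yet been exposed. If the current weight is nonzero, at most $\alpha m$ of its $m$ possible terminals are already listed for that cycle. The weight therefore stays unchanged with probability at most $\alpha$, and is otherwise multiplied by at most $\epsilon_0$. The average weight is at most $(\epsilon_0+\alpha)^{|F|/b}$, and summing proves the claim.
\end{proof}

Note that $x\to0$ as $\epsilon_0\to0$, uniformly in $m$ and in the size of the chip. The spare $\alpha$ in $x$ is used in Sec.~\ref{sec:clock}.

\subsubsection{Error correction: Memory stages and stations}

As in Ref.~\cite{got14}, we combine many cheap memory elements with a few expensive processing elements. We purify all resets and expand the operations of the adversary in Pauli operators. By linearity, the passes can then be analyzed separately.

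We use quantum Tanner codes and their parallel decoder; see Refs.~\cite{LZ1,LZ2} and Theorem~3.4 of Ref.~\cite{gu}. These are CSS codes of constant rate with sparse checks, whose lengths $n$ grow by a bounded factor from one code to the next. There is a constant $0<\gamma<1$ with the following property. Given the syndrome of a Pauli error of weight at most $2\gamma n$, a constant number of decoder iterations leave, up to stabilizers, an error of at most half that weight.

The iterations are local on a graph of bounded degree. Syndrome extraction, decoding and correction therefore form a measurement-free circuit of constant depth and size $O(n)$, which we call a \emph{memory stage}. We take $n=\Theta(L)$ with a large constant and use $k=\Theta(n)$ logical qubits per block, where $k$ is a power of two.

A block is \emph{valid} if it differs from the intended code state by a linear combination of Pauli errors of weight at most $\gamma n$. The coefficients are states of the environment that do not depend on the logical state. A fault in a memory stage spreads to $O(1)$ qubits when it is moved to the end of the stage. For some constant $\gamma'>0$, a stage with at most $\gamma'n$ faulty locations therefore preserves validity. Its failure family consists of all sets of $\lfloor\gamma'n\rfloor+1$ locations, and for small $x$ it has
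\begin{equation}
W(x)\le2^{O(n)}x^{\gamma'n}\le2^{-n}.
\label{eq:memory}
\end{equation}

For processing we use concatenated codes with unencoded inputs and outputs. Such interfaces are known \cite{CMH,CFG}, and we derive the form that we need.

\begin{lemma}\label{lem:station}
Let $\cC$ be a circuit with $|\cC|$ locations and $O(n)$ input and output wires, called ports. There is a measurement-free circuit, the \emph{station} for $\cC$, whose width and depth are larger by a factor $n^{O(1)}$. It has a failure family with $W(x)\le2|\cC|2^{-n}$ for small $x$. Unless this family occurs, the station acts as the ideal $\cC$, apart from arbitrary errors on at most $\gamma n$ \emph{marked} ports. A given port is marked only if a certain family with $W(x)=O(x)$ occurs.
\end{lemma}

\begin{proof}
We use level reduction for the seven-qubit code \cite{AGP,got09}. Replace each location of a circuit by its gadget, followed by error correction. An ideal decoder that retains the syndrome can then be moved from the end of a faulty run to its beginning. What remains is a run of the original circuit, with the syndromes included in the environment. Each faulty location of this run can be \emph{charged} with two faults in its extended rectangle, and no fault is charged twice.

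The gadgets can be made measurement-free \cite{ABO}, for example as follows. Instead of measuring a qubit, copy its basis value into a triple. For each classically controlled location, make private copies of the relevant triples, take their majorities and compute the control bit privately. Controlled swaps, which our gates implement exactly, then switch the location on or off. A single fault acts as a faulty measurement, or changes no majority, or affects only one controlled location. The gadget conditions for distance three involve at most one fault, so they are preserved. They are also preserved when idle steps are added.

Let $\Gamma(\cC)$ be this simulation, with an unprotected encoder and an error correction on each input port, and an unprotected decoder on each output port. A fault-free output circuit supplies the ideal decoder, and a fault-free input circuit cancels it. If a port circuit is faulty, we insert or absorb the ideal decoder there. This leaves an arbitrary operation on the port and the environment, so we mark the port and charge it with one of these faults. An error correction that belongs to a bad extended rectangle is left out of the input circuit, as in the usual truncation. Again no fault is charged twice.

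The station is $\cC_K=\Gamma^K(\cC)$, where $n\le2^K=O(n)$. Reducing it $K$ times produces a forest of charges in which no location appears twice. A faulty location of $\cC_{K-j}$ is the root of a binary tree with $2^j$ physical faults as leaves. Let the constant $A\ge2$ bound both the number of pairs of locations in an extended rectangle and the size of a port circuit. The enumerators of the possible leaf sets satisfy $W_{j+1}\le AW_j^2$.

We also allow parts of the station to be \emph{stretched}, by inserting at most one idle layer after each layer. A fault on an inserted location is attributed to the preceding one, so $W_0\le3x$. With $y=3Ax\le1/2$, we obtain $W_j\le y^{2^j}/A$. The leaf sets that can mark a given port have enumerator at most
\begin{equation}
2x+\sum_{j<K}AW_j\le3y.
\label{eq:port}
\end{equation}
The term $2x$ allows for two further locations that connect the port to a terminal.

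The failure family consists of the leaf sets for one location of $\cC$, and the leaf sets of forests that mark $\lfloor\gamma n\rfloor+1$ ports once each. Its enumerator is at most $|\cC|y^{n}+2^{O(n)}(3y)^{\gamma n}$. For small $x$ this is at most $2|\cC|2^{-n}$.
\end{proof}

\subsubsection{Higher levels: Rings and instructions}

The blocks circulate on $P$ closed pipelines, or \emph{rings}, of $\Lambda$ layers each. Block $z\in\mathbb Z_\Lambda$ of a ring is at position $t-z$ in cycle $t$. We take $\Lambda$ to be a power of two, pad $N$ to a power of two with $N\ge2k\Lambda$, and set $P=N/(k\Lambda)$. For the values of $\Lambda$ used below, $\log N\le n$ holds after padding, and the cost of padding is covered by the factors and terms $L^C$ in the theorem. The rings are labeled $(\iota,a)$, with a bit $\iota$ and a string $a$ of $\log P-1$ bits.

A \emph{switch} is a station with two lanes, one in a ring $(0,a)$ and one in a ring $(1,a')$. Its circuit $\cC$ corrects both blocks with $O(\log n)$ memory stages and undoes the encoding. It then executes an instruction and encodes again with fresh qubits. A valid block with marked input ports has at most $2\gamma n$ errors, so a successful pass is logically exact and emits valid blocks. The size of a switch and its depth $\ell$ are $n^{O(1)}$.

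If the lanes begin at positions $\xi$ and $\xi-\Delta$, then block $z$ of the first ring meets block $z+\Delta$ of the second. For each $a$ we install switches with
\begin{itemize}
\item $a'=a$ and $\Delta=0$;
\item $a'=a$ and $\Delta=\pm2^j$, for $0\le j<\log\Lambda$;
\item $a'$ differing from $a$ in one bit, and $\Delta=0$.
\end{itemize}
Each ring has at most $2\log N$ lanes. We place the switches one by one, leaving gaps of at least $G$ layers between lanes. Each earlier lane on either ring excludes fewer than $2(\ell+G)$ values of $\xi$, so this is possible if
\begin{equation}
\Lambda\ge8(\ell+G)\log N.
\label{eq:ring}
\end{equation}

For part (a), let $G$ be the depth of a memory stage, and fill the gaps with memory stages, stretched where needed. Choose $\Lambda=n^{O(1)}$ to satisfy (\ref{eq:ring}) and to exceed $\log N$ times the size of a switch. Then $g=O(P\Lambda n)=O(N)$.

This network contains a hypercube, much as the cube-connected cycles emulate one \cite{PV}. Give qubit $i$ of block $z$ in ring $(\iota,a)$ the binary address $(\iota',a,z,i)$, where $\iota'$ is $\iota$ plus the parity of the bits of $a$ and $z$. Two qubits whose addresses differ in one bit either share a block or meet in a switch.

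A \emph{round} selects one address bit and applies an individually chosen operation to each pair that differs only in this bit. The choices are SWAP, CNOT, single-qubit gates, resets or nothing. For each $a$, a round uses at most two switches and needs an instruction of $O(k)$ bits for each of their $\Lambda$ pairs of blocks. By the theorem of Bene\v s \cite{benes}, any permutation takes $2\log N-1$ rounds. A layer therefore takes fewer than $4\log N$ rounds: bring the partners together, apply the gates, and return the qubits.

An instruction, together with the address of its switch, has at most $\kappa n$ bits, for a constant integer $\kappa$. Put $v=\min(w,100\kappa n)$, and let $u$ be the least odd integer with $M=uv\ge100\kappa n$. Divide the data terminals into $c=\lfloor w/v\rfloor$ channels of $v$ terminals, so that $u/c=O(n/w)$. The values of $a$ are divided evenly among the channels, and each switch listens to the channel of its $a$. A channel transmits $v\times u$ arrays of bits, called \emph{packets}, back to back at one column per cycle. One packet means ``idle''.

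A switch has $M=O(n)$ further input ports, each fed by a reset and an $X$ gate on a data terminal. We choose $K$ with $2^{K-1}\ge u$. The nested encoders of these ports act on disjoint wires and have depth at least $2^{K-1}$. We can therefore stretch them individually so that every pass reads $u$ consecutive columns. Most passes straddle two packets and must do nothing. To ensure this we use a comma-free code \cite{golomb} of linear distance. Encoded instruction streams are also used in Ref.~\cite{PHP}.

Choose the $2^{\kappa n}\le2^{M/100}$ packets independently and uniformly. Compare a packet with a different packet, or with a window that straddles any two packets. Each of the $M$ comparisons involves two distinct random bits, and each bit takes part in at most two comparisons. At least $M/3$ comparisons thus use disjoint bits. By Hoeffding's inequality, the distance is at most $M/12$ with probability at most $e^{-M/24}$. Since $u\,2^{3M/100}e^{-M/24}<1$ for large $n$, some code has all these distances above $M/12>2\gamma n$.

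A switch executes an instruction only if its window is within distance $\gamma n$ of a packet that carries its address. Marked ports cannot change this decision.

Since $u$ is odd and $\Lambda$ is a power of two, $\Lambda$ consecutive packets meet each pair of blocks in a switch exactly once. Each block undergoes its instructions in the order in which it enters the switches. A round therefore takes at most
\[
2u\Lambda\lceil P/2c\rceil=O(N/w+n\Lambda)
\]
cycles, and a layer takes
\begin{equation}
O\!\left(\frac{N\log N}{T}+n\Lambda\log N\right)
\label{eq:time}
\end{equation}
cycles. This is at most $s$ for large $C$. Any remaining time is filled with idle packets.

The encoding map inserts code blocks into a chip that is idling without noise. The maps $\mathcal D_j$ let the chip idle without noise, remove the blocks as they leave their components, and decode them.

To start from an arbitrary physical state instead, send idle packets for $3\Lambda$ cycles. Every block has then made a complete pass through a switch, so it is a valid encoding of some state. One round of resets completes the preparation.

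For readout, the switch with $a=a'=0$ and $\Delta=0$ has one more output port, which is measured through the readout terminal. An instruction copies the basis value of a chosen logical qubit to this port. We space these instructions by the least odd multiple of $u$ above $\ell$. They then visit all blocks of the ring in turn, and their passes do not overlap in time. Each qubit is read $2n+1$ times, and the controller takes the majority. The contents of any other ring can be swapped into place through at most $\log N$ switches with $\Delta=0$. The whole readout takes $Nn^{O(1)}$ cycles.

\subsubsection{Error budget}\label{sec:budget}

By Eq.~(\ref{eq:memory}) and Lemmas~\ref{lem:wiring} and \ref{lem:station}, the sum of $\Phi$ over the failure families of all components has mean at most $2g2^{-n}$. The family that marks the readout port has mean $\Phi_{\rm out}$ at most $3y\le1/48$, by (\ref{eq:port}). By Markov's inequality, a random wiring satisfies both
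\[
\sum\Phi\le6g2^{-n}\quad\text{and}\quad\Phi_{\rm out}\le1/16
\]
with probability at least $1/3$. Fix such a wiring. It does not depend on the program or on the distribution of the faults.

The passes that read a given qubit use disjoint cycles. The fault sets counted in $\Phi_{\rm out}$ are therefore disjoint for different passes, and their weights multiply in (\ref{eq:noise}). The probability that the noise is calm and a majority of the readings are marked is at most $2^{2n+1}16^{-n-1}\le4^{-n}$.

At most $\tau'+\Lambda$ passes of any component overlap the run. If no failure family occurs and no majority is marked, all blocks stay valid and the computation is exact. With (\ref{eq:calm}), the total error is at most
\[
\delta/2+6g(\tau'+\Lambda)2^{-n}+N4^{-n}.
\]
Since $g$ and $\Lambda$ are at most $Nn^{O(1)}$, this is below $\delta$ when $n$ is a large multiple of $L$. This proves Theorem~\ref{th:upper}(a).

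\subsection{The planar processor}

For part (b) we keep the rings, switches and instructions. It remains to draw the qubits in the plane and to replace the fully random wiring, which is too dense there.

\subsubsection{Qubit layout}

Call a circuit \emph{linear} if each wire has an integer position in every layer, with the following properties. Positions change by at most one per layer, at most three wires share a position, and two-qubit gates act on wires at equal positions. Any circuit becomes linear at polynomial cost if its gates are done one at a time, with one wire walking to its partner and back.

The map $\Gamma$ can be made to preserve linearity, as in Refs.~\cite{ABO,got00}. Multiply all positions by a constant $B\ge16$, large enough to give each wire of each gadget its own resting position. Carry out the gates, and the shifts of blocks to their next resting positions, by walks of single wires. The walks have bounded length, so a bounded number of batches of non-overlapping walks suffices. Each layer of $\cC$ then becomes a fixed number $B'\ge B$ of layers. Only idle locations have been added, so Lemma~\ref{lem:station} still holds.

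Place each register at the site given by its position and layer, and each buffer next to the two registers it connects. A station is now a planar strip of width at most $h=n^{O(1)}$.

We fill each gap of a ring with a single station that decodes, re-encodes and then idles. The number of idle layers is chosen to make its depth lie between half the gap and the whole gap, and stretching makes it fit exactly. All components are now stations.

We lay out the strips as in VLSI grid layouts \cite{thompson}. Put the switches, at most $P\log N$ of them, side by side and pointing upward, each in its own column of width $O(h)$. Above them, reserve a horizontal band of height $O(h)$ for each gap. The strip for a gap leaves its lane upward, folds back at an adjustable height, and descends to its band. Two diagonal folds take it along the band and down the column of the next switch. It passes over that switch and folds into the entrance of its lane. If the folds reverse the order of the wires, its circuit $\cC$ compensates for this.

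Folding sends neighboring sites to equal or neighboring sites, and every site is covered by a bounded number of sheets. The shortest such route has length at most $G=O(hP\log N+\ell)$. Every greater length is obtained by moving the first fold, which can lie on a row or between two rows. Since $P=N/(k\Lambda)$, condition (\ref{eq:ring}) holds for some $\Lambda=\sqrt N\,n^{O(1)}$. Both sides of the chip then have length $\sqrt N\,n^{O(1)}$, and (\ref{eq:time}) gives the layer time claimed in part (b).

Order the switches by channel. The $v$ lines of a channel run horizontally below its switches, with vertical branches to the input devices and to the lower boundary. The readout line also runs straight down. This uses $O(1)$ wires per lattice edge.

\subsubsection{Clock network}\label{sec:clock}

Only $O(r)$ wires can enter a square of side $r$, so its devices cannot all choose their terminals independently. However, independence is needed only within each set of a failure family, and these sets are sparse.

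\begin{lemma}\label{lem:sparse}
Every set $F$ in the families of Lemma~\ref{lem:station} has $O(\sqrt r)$ locations in any square of side $r\ge1$.
\end{lemma}

\begin{proof}
We have $|F|\le(\gamma n+1)2^K=O(4^K)$. As $B\ge16$, this settles the case $r\ge B^K$. Otherwise, let $j\le K$ be minimal with $B^j\ge r$, and first ignore folding and stretching.

A location at $(\xi,t)$ in $\cC_{i+1}$ can be charged only to a location of $\cC_i$ within distance $O(1)$ of $(\xi/B,t/B')$, or to a port within $O(1)$ of position $\xi/B$. Follow the charges for $j$ steps. The elements of $F$ in the square either arrive at $O(1)$ locations of $\cC_{K-j}$, or end on the way at one of $O(1)$ ports. Each of these appears at most once in the forest and has at most $2^j=O(r^{1/4})$ leaves.

Finally, a square of side $r<B^K$ meets $O(1)$ flat pieces of a folded station and $O(1)$ of its individually stretched encoders. Each such part comes from a square of side $O(r)$ in the original strip.
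\end{proof}

Enclose the chip in a square of side $2^J$ and subdivide it dyadically. For each phase and each $1\le j\le J$, give every square of side $2^j$ its own
\[
m_j=\lceil\mu\,2^{3j/4}\rceil
\]
horizontal wires, where $\mu$ is a constant. Connect each of them, by a vertical wire, to a random wire of the enclosing square of the next size. Connect each wire of the largest square to a random clock terminal of its phase; the $3m=O(L)$ terminals run along a margin. Connect each clock device to a random wire of the square of side two that contains its first qubit. All choices are independent and uniform.

This network has bounded density. In a square of side $2^j$, use only the rows and columns whose coordinate is an odd multiple of $2^{\lfloor j/4\rfloor}$. There are at least $2^{3j/4-1}$ of each. They can carry the $m_j$ horizontal wires and the $4m_{j-1}$ connectors of the subsquares with $O(\mu)$ wires apiece. Every row and column is used by at most four values of $j$.

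\begin{lemma}\label{lem:tree}
For a sufficiently large constant $\mu$, Lemma~\ref{lem:wiring} holds for this network and the families of Lemma~\ref{lem:station}.
\end{lemma}

\begin{proof}
Only the averaging over a cause of type (iii) changes. We now expose the whole path from its device to a terminal. Until this path meets an earlier one, each choice is uniform and independent of all that has been exposed.

Each kept cause lies within bounded distance of its location. By Lemma~\ref{lem:sparse}, earlier paths occupy at most $C'2^{j/2}$ wires of the relevant square of side $2^j$, for a constant $C'$. The new path therefore meets an earlier one with probability at most
\[
\sum_{j\ge1}\frac{C'2^{j/2}}{m_j}\le\frac{C'}{\mu}\sum_{j\ge1}2^{-j/4}\le\alpha
\]
if $\mu$ is large. In that event the weight does not increase. Otherwise the terminal is uniform, as before. Each cause thus multiplies the average weight by at most $\epsilon_0+2\alpha$.
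\end{proof}

With Lemma~\ref{lem:tree} in place of Lemma~\ref{lem:wiring}, Sec.~\ref{sec:budget} applies unchanged. This proves Theorem~\ref{th:upper}(b).

\section{Discussion}

Equation~(\ref{eq:rule}) quantifies both costs of shared control that were raised in Ref.~\cite{franke}. The slowdown is the time needed to transmit the program, and error correction increases it by only a constant factor. The correlated errors cost an additive logarithmic number of terminals. This logarithm cannot be avoided, since a chip with a fixed number of fallible terminals has a bounded lifetime however many qubits it contains. Compared with Ref.~\cite{PHP}, we remove the need for noiseless distribution of the clock, reach the optimal layer time and, when long couplers are allowed, obtain constant qubit overhead.

These results are asymptotic. We have not estimated $\epsilon_0$ or $C$, whereas Ref.~\cite{PHP} gives a small explicit number of wires. The wiring is shown to exist by a random choice. The readout time is not optimized, and we do not determine the optimum for layer times below those in Theorem~\ref{th:upper}. Our planar chip has polylogarithmic overhead.

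The model also makes physical assumptions. The devices must be uniform enough to work without individual tuning, and the heat released by resets must be removed. The external controller is reliable, and its terminals must fail independently enough to satisfy (\ref{eq:noise}). A fault that erases the entire chip at once is beyond any architecture, as the proof of Theorem~\ref{th:lower} shows. Under these assumptions, the number of terminals that a quantum processor needs is set by its speed and by the logarithm of its run time.

\end{document}
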